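\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{stmaryrd}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\Zint}[1]{\left\llbracket#1\right\rrbracket}
\DeclareMathOperator{\Res}{Res}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title[A short proof of height bounds for fractions]
{A short proof of height bounds for rational fractions from their values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Let~$F$ be a rational fraction of degree~$d$ over a number field.
  Kieffer bounded the Weil height of~$F$ in terms of the heights of
  its values on a large set of integers. We give a short proof of his
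  theorem by applying the product formula to a classical expression
  for the resultant. The constant no longer depends on the field, and
  the argument gives a bound from any number $N>2d$ of values.
\end{abstract}

\subjclass[2020]{11C08, 11G50}
\keywords{Heights, rational fractions, resultants}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $F=P/Q$ be a rational fraction over~$\Q$, with $P$ and~$Q$ coprime
in~$\Z[X]$. Its degree is $\max\{\deg P,\deg Q\}$, and its
\emph{height}~$h(F)$ is the logarithm of the largest absolute value of
a coefficient of~$P$ or~$Q$. The definition over a number field is
given in~\S\ref{sec:heights}. If $F$ has small height, then so do its
values at small integers, by the triangle inequality. The converse is
harder, because $P(x)$ and~$Q(x)$ may have a large common factor.

Throughout the paper, $L$ is a number field of degree~$d_L$, and
$d\geq 1$ is an integer. Evaluation points are taken in an interval of
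integers~$\Zint{A,B}$, and we set $D=B-A$ and
$M=\max\{\abs{A},\abs{B}\}$.

The main theorem of Kieffer~\cite[Thm.~1.2]{Kie} is the following
converse. Let $F\in L(X)$ have degree at most~$d$, and let $\eta\geq1$.
Suppose that $F$ is defined and has a value of height at most~$H$ at
$D/\eta$ or more points of~$\Zint{A,B}$, and that
\begin{equation}
  \label{eq:kieffer-hyp}
  H\geq\max\{4,\log(2M)\},\qquad D\geq\max\{\eta d^3H,\ 4\eta dd_L\}.
\end{equation}
Then
\begin{equation}
  \label{eq:kieffer}
  h(F)\leq H+C_L\eta d\log(\eta dH)+d\log(2M)+\log(d+1),
\end{equation}
where $C_L$ depends only on the degree and discriminant of~$L$, and
$C_\Q=960$. Our purpose is to give a short proof of this theorem.

\subsection{Few evaluation points}

Kieffer asks in \cite[\S1.2]{Kie} whether $O(d)$ values already give
an efficient bound on~$h(F)$. They do, and proving this first is what
shortens the argument.

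\newcommand{\fewstatement}{%
  Let $F\in L(X)$ have degree at most~$d$. If $N>2d$, and if
  $x_1,\ldots,x_N\in\Zint{A,B}$ are distinct and are not poles of~$F$,
  then
  \[
    h(F)\leq\frac{1}{N-2d}\Bigl(\sum_{i=1}^N h(F(x_i))+dD\log(D+1)\Bigr)
    +d\log(M+1).
  \]}

\begin{thm}
  \label{thm:few}
  \fewstatement
\end{thm}

For example, if $F(0),\ldots,F(4d-1)$ have height at most~$H$, then
$h(F)\leq 2H+3d\log(4d)$.

\subsection{Many evaluation points}

Applying Theorem~\ref{thm:few} on a suitable subinterval gives
Kieffer's theorem in a stronger form.

\newcommand{\mainstatement}{%
  Let $F\in L(X)$ have degree at most~$d$, and let $\eta\geq1$ and
  $H\geq4$. Suppose that $S\subset\Zint{A,B}$ avoids the poles of~$F$,
  and that
  \begin{enumerate}
  \item the values of~$F$ on~$S$ have height at most~$H$;
  \item $\#S\geq D/\eta$;
  \item $D\geq\eta\max\{4d,H\}$.
  \end{enumerate}
  Then
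  \[
    h(F)\leq H+7\eta d\log(\eta dH)+d\log(M+1).
  \]}

\begin{thm}
  \label{thm:main}
  \mainstatement
\end{thm}

The third hypothesis follows from~\eqref{eq:kieffer-hyp}, because
$d^3H\geq\max\{4d,H\}$ when $H\geq4$. Moreover $M+1\leq 2M$. Hence
\eqref{eq:kieffer} holds with $C_L=7$ for every number field. We also
recover \cite[Cor.~1.3]{Kie}, over any number field and with a smaller
constant.

\newcommand{\corstatement}{%
  Let $F\in L(X)$ have degree at most~$d$, let $c\geq1$, and let
  $V\subset\Z$ be finite. Suppose that at each integer $x\notin V$,
  the fraction~$F$ is defined and
  $h(F(x))\leq c\max\{1,d\log d+d\,h(x)\}$. Then
  \[
    h(F)\leq(2c+3)\bigl(2+\log(1+\#V)\bigr)\,d\log(4d).
  \]}

\begin{cor}
  \label{cor:main}
  \corstatement
\end{cor}

Bounds of this kind are used in~\cite{Kie2} to estimate the heights of
modular equations on Shimura varieties.

\subsection{Method and earlier work}

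The only earlier proof of~\eqref{eq:kieffer} that we know is the one
in \cite[\S\S4--7]{Kie}. It starts with a rough bound on the heights
of an integral numerator~$P$ and denominator~$Q$, obtained from
subresultants and from estimates on the units and ideal classes
of~$L$. This bounds the resultant~$R$ of $P$ and~$Q$. The common
factors of $P(x)$ and~$Q(x)$ are then controlled at each prime
dividing~$R$ by counting integers near $p$-adic roots, and the
contributions are added up using Mertens's theorem.

We replace these steps by one identity, equation~\eqref{eq:key}. It
writes $R\,Q(t)^{N-2d}$ as a linear combination of products in which
each~$x_i$ contributes exactly one factor, either $P(x_i)$
or~$Q(x_i)$. We apply the triangle inequality to it at every place
of~$L$. The product formula then removes~$R$, so we only need to know
that $R\neq0$. From~\cite{Kie} we keep the idea of using the
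resultant, the common denominator~$D!$, and the pigeonhole passage to
a subinterval.

Both ingredients of the identity are known. The first is a formula for
the resultant in terms of values (Lemma~\ref{lem:rosenhain}), which to
our knowledge goes back to Rosenhain~\cite{Ros}; see \cite{DKS,KSV}
for related interpolation formulas. The second is to multiply~$P$ by a
power of $X-t$, where $t$ is a point of the unit circle at which $Q$
is large, so that the degrees match the number of points. Roy uses
this device in \cite[Lem.~3.5 and~3.6]{Roy} to bound a resultant by a
product of values, and his inequality is the closest precedent
for~\eqref{eq:local} below. It is archimedean, and the logarithm of
its constant is at least quadratic in~$N$. The exact formula works at
all places and has a total error of $O(dD\log D)$ apart from the term
in~$M$, as Theorem~\ref{thm:main} requires.

\subsection*{Organization of the paper}
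Sections~\ref{sec:heights} and~\ref{sec:res} contain what we need
about heights and resultants. Theorem~\ref{thm:few} is proved in
Section~\ref{sec:few}, and Theorem~\ref{thm:main} and
Corollary~\ref{cor:main} are deduced from it in
Section~\ref{sec:many}. No result of~\cite{Kie} is used.

\section{Heights and absolute values}
\label{sec:heights}

For each place~$v$ of~$L$, let $\abs{\cdot}_v$ be the corresponding
absolute value that extends the usual or a $p$-adic absolute value
of~$\Q$. We extend it to an algebraic closure~$\overline{L}_v$ of the
completion~$L_v$, and we put $n_v=[L_v:\Q_v]/d_L$. The weights~$n_v$
of the archimedean places add up to~$1$, and the product formula says
that $\sum_v n_v\log\abs{a}_v=0$ for all $a\in L^\times$
\cite[\S B.1]{HS}.

Write $\abs{G}_v$ for the largest absolute value of a coefficient of
$G\in L[X]$. If $F=P/Q$ with $P,Q\in L[X]$ coprime, the height of~$F$
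is
\begin{equation}
  \label{eq:hF}
  h(F)=\sum_v n_v\log\max\{\abs{P}_v,\abs{Q}_v\}.
\end{equation}
By the product formula, it is unchanged when $P$ and~$Q$ are
multiplied by the same nonzero scalar. For constant fractions this is
the usual Weil height. In particular, if $x\in\Z$ is not a pole
of~$F$, then
\begin{equation}
  \label{eq:hFx}
  h(F(x))=\sum_v n_v\log\max\{\abs{P(x)}_v,\abs{Q(x)}_v\}.
\end{equation}

\begin{lem}
  \label{lem:circle}
  For every nonzero $G\in L[X]$ and every place~$v$, there is
  $t\in\overline{L}_v$ such that $\abs{t}_v=1$ and
  $\abs{G(t)}_v\geq\abs{G}_v$.
\end{lem}

\begin{proof}
  If $v$ is archimedean, then $\overline{L}_v=\C$ and this is Cauchy's
  inequality on the unit circle. Otherwise, scale~$G$ so that
  $\abs{G}_v=1$. The residue field of~$\overline{L}_v$ is infinite, so
  it has a nonzero element which is not a root of the reduction
  of~$G$. Take for~$t$ any lift of this element.
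\end{proof}

\section{Resultants of polynomials from their values}
\label{sec:res}

Let $K$ be a field of characteristic zero, let $a,b\geq1$, and let
$U,W\in K[X]$ have degrees at most $a$ and~$b$. The resultant
$\Res_{a,b}(U,W)$ is the determinant of the Sylvester matrix, whose
columns are the coordinates of
\begin{equation}
  \label{eq:columns}
  U,\ XU,\ \ldots,\ X^{b-1}U,\quad W,\ XW,\ \ldots,\ X^{a-1}W
\end{equation}
in the basis $1,X,\ldots,X^{a+b-1}$. Exchanging $(U,a)$ and $(W,b)$
affects only its sign. It is nonzero if $U$ and~$W$ are coprime and
$\deg W=b$: a relation $fU+gW=0$ with $\deg f<b$ then forces
$W\mid f$, so $f=g=0$.

We also use the standard formula \cite[Ch.~IV, \S8]{Lang}
\[
  \Res_{a,b}(U,W)=\pm u^b\prod_{k=1}^aW(\alpha_k)
  \qquad\text{when }U=u\prod_{k=1}^a(X-\alpha_k),
\]
where the sign depends only on $a$ and~$b$. For $t\in K$ and $m\geq0$,
it gives
\begin{equation}
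  \label{eq:pad}
  \Res_{a+m,b}\bigl((X-t)^mU,\,W\bigr)=\pm W(t)^m\Res_{a,b}(U,W).
\end{equation}
This remains true when $\deg U<a$, since both sides are polynomials in
the coefficients of~$U$.

\begin{lem}
  \label{lem:rosenhain}
  Let $N=a+b$, and let $x_1,\ldots,x_N\in K$ be distinct. For
  $I\subset\{1,\ldots,N\}$, put
  $\Delta_I=\prod_{i\in I}\prod_{j\notin I}(x_i-x_j)$. Then, for a
  suitable choice of signs,
  \[
    \Res_{a,b}(U,W)=\sum_{\#I=b}\frac{\pm1}{\Delta_I}
    \prod_{i\in I}U(x_i)\prod_{j\notin I}W(x_j).
  \]
\end{lem}

\begin{proof}
  Let $\delta_I$ be the Vandermonde determinant of the~$x_i$ with
  $i\in I$, and let $\delta$ be that of all $N$ points. Then
  $\delta=\pm\delta_I\delta_{I^c}\Delta_I$, where $I^c$ is the
  complement of~$I$.

  Multiply the Sylvester matrix on the left by the Vandermonde matrix
  $(x_i^{k-1})_{1\leq i,k\leq N}$. The $i$-th row of the product
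  consists of the values of the polynomials~\eqref{eq:columns}
  at~$x_i$. Laplace expansion along its first $b$ columns gives
  \[
    \delta\Res_{a,b}(U,W)=\sum_{\#I=b}\pm
    \Bigl(\delta_I\prod_{i\in I}U(x_i)\Bigr)
    \Bigl(\delta_{I^c}\prod_{j\notin I}W(x_j)\Bigr),
  \]
  and we divide by~$\delta$.
\end{proof}

\section{Heights of fractions from few values}
\label{sec:few}

We now prove Theorem~\ref{thm:few}, whose statement we repeat.

\begin{thm}
  \label{thm:few-proved}
  \fewstatement
\end{thm}

\begin{proof}
  The bound is clear for constant~$F$, and its right-hand side
  increases with~$d$, so we may assume that $F$ has degree
  exactly~$d$. Write $F=P/Q$ with $P,Q\in L[X]$ coprime. Then
  $R=\Res_{d,d}(P,Q)$ lies in~$L^\times$. Put $m=N-2d$. For any~$t$ in
  an extension of~$L$, we apply Lemma~\ref{lem:rosenhain} to
  $(X-t)^mP$ and~$Q$, with $(a,b)=(d+m,d)$. In view of~\eqref{eq:pad},
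  we get
  \begin{equation}
    \label{eq:key}
    R\,Q(t)^m=\sum_{\#I=d}\frac{\pm1}{\Delta_I}
    \prod_{i\in I}(x_i-t)^m\prod_{i\in I}P(x_i)\prod_{j\notin I}Q(x_j).
  \end{equation}
  An identity of the same form holds with $P$ and~$Q$ exchanged.

  Each $\Delta_I$ is an integer dividing~$(D!)^d$. Indeed, for
  fixed~$i$, the differences $x_i-x_j$ with $j\neq i$ are distinct
  nonzero integers between $x_i-B$ and $x_i-A$. Their product
  therefore divides $(x_i-A)!\,(B-x_i)!$, which divides~$D!$.

  We claim that at every place~$v$,
  \begin{equation}
    \label{eq:local}
    \abs{R}_v\max\{\abs{P}_v,\abs{Q}_v\}^m
    \leq C_v\prod_{i=1}^N\max\{\abs{P(x_i)}_v,\abs{Q(x_i)}_v\},
  \end{equation}
  where
  \[
    C_v=
    \begin{cases}
      \abs{D!}_v^{-d}&\text{if $v$ is nonarchimedean,}\\
      (D+1)^d(M+1)^{dm}&\text{if $v$ is archimedean.}
    \end{cases}
  \]
  Fix~$v$. By symmetry we may assume that $\abs{Q}_v\geq\abs{P}_v$.
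  Lemma~\ref{lem:circle} provides $t\in\overline{L}_v$ with
  $\abs{t}_v=1$ and $\abs{Q(t)}_v\geq\abs{Q}_v$, so it suffices to
  bound the sum in~\eqref{eq:key} for this~$t$. If $v$ is
  nonarchimedean, then $\abs{x_i-t}_v\leq1$ and
  $\abs{1/\Delta_I}_v\leq\abs{D!}_v^{-d}$, and the ultrametric
  inequality gives~\eqref{eq:local}. If $v$ is archimedean, then
  $\abs{x_i-t}_v\leq M+1$ and $\abs{1/\Delta_I}_v\leq1$. The sum has
  $\binom Nd\leq N^d\leq(D+1)^d$ terms, so the triangle inequality
  gives~\eqref{eq:local}.

  Take logarithms in~\eqref{eq:local} and sum over all places with the
  weights~$n_v$. By the product formula, $R$ contributes zero and the
  nonarchimedean~$C_v$ contribute $d\log(D!)$. Using \eqref{eq:hF}
  and~\eqref{eq:hFx}, we find
  \[
    m\,h(F)\leq\sum_{i=1}^Nh(F(x_i))+d\log\bigl((D+1)!\bigr)+dm\log(M+1).
  \]
  Since $(D+1)!\leq(D+1)^D$, dividing by~$m$ proves the theorem.
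\end{proof}

The next two remarks are not needed in the rest of the paper.

\begin{rem}
  No such bound exists for $N=2d$. Take $P=\prod_{i\leq d}(X-x_i)$ and
  $Q=P+k\prod_{i>d}(X-x_i)$, where $k$ is a positive integer. Then
  $P/Q$ takes only the values $0$ and~$1$ at the~$x_i$, while its
  height is at least $\log(k+1)$.
\end{rem}

\begin{rem}
  The same argument gives Kieffer's bound for polynomials
  \cite[Thm.~1.1]{Kie}. Let $F\in L[X]$ have degree at most~$d$, and
  assume only that $N>d$. Apply Lemma~\ref{lem:rosenhain} to
  $(X-t)^{N-d}$ and~$F$, whose resultant is $\pm F(t)^{N-d}$. Grouping
  the factors of~$\Delta_I$ according to $j\notin I$ shows that it
  divides $(D!)^{N-d}$. Moreover
  $\binom Nd=\prod_{k=1}^{N-d}(1+d/k)\leq(d+1)^{N-d}$. Hence
  \[
    \abs{F}_v^{N-d}\leq c_v^{N-d}\prod_{i=1}^N\max\{1,\abs{F(x_i)}_v\},
  \]
  with $c_v=\abs{D!}_v^{-1}$ at nonarchimedean places and
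  $c_v=(d+1)(M+1)^d$ at archimedean ones. The right-hand side is at
  least~$1$, so we may replace $\abs{F}_v$ by $\max\{1,\abs{F}_v\}$ on
  the left. Summing the logarithms yields
  \[
    h(F)\leq\frac1{N-d}\sum_{i=1}^Nh(F(x_i))+\log(D!)+d\log(M+1)+\log(d+1).
  \]
\end{rem}

\section{Heights of fractions from many values}
\label{sec:many}

To deduce Theorem~\ref{thm:main} and Corollary~\ref{cor:main},
restated below, it remains to choose the evaluation points.

\begin{thm}
  \label{thm:main-proved}
  \mainstatement
\end{thm}

\begin{proof}
  Put $n=\max\{4d,H\}$, so that $n\leq dH$, and
  $q=\lfloor D/(\eta n)\rfloor$. We have $q\geq1$ by the third
  hypothesis, hence $\eta n\leq D/q\leq2\eta n$. Cover the real
  segment $[A,B]$ by $q$ closed segments of length~$D/q$. One of them
  contains $N\geq\#S/q\geq D/(\eta q)$ points of~$S$. Let $D'\leq D/q$
  be the difference between the largest and the smallest of these
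  points. Then
  \[
    N\geq n,\qquad D'\leq\eta N,\qquad D'\leq2\eta dH.
  \]
  In particular $N-2d\geq N/2$ and $N\geq H$. We apply
  Theorem~\ref{thm:few-proved} to these $N$ points, in the subinterval
  of~$\Zint{A,B}$ that they span:
  \begin{align*}
    h(F)&\leq H+\frac{2dH+dD'\log(D'+1)}{N-2d}+d\log(M+1)\\
        &\leq H+4d+2\eta d\log(2\eta dH+1)+d\log(M+1).
  \end{align*}
  The number $y=\eta dH$ is at least~$4$, so $4\leq3\log y$ and
  $2y+1\leq y^2$. The two middle terms therefore add up to at most
  $7\eta d\log y$.
\end{proof}

\begin{cor}
  \label{cor:main-proved}
  \corstatement
\end{cor}

\begin{proof}
  Put $w=1+\#V$, and split $\Zint{0,4dw-1}$ into $w$ blocks of $4d$
  consecutive integers. One block avoids~$V$, and the values of~$F$ on
  it have height at most $cd\log(4d^2w)$. On this block,
  Theorem~\ref{thm:few-proved} applies with $N=D+1=4d$ and
  $M+1\leq4dw$, and gives
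  \begin{align*}
    h(F)&\leq2cd\log(4d^2w)+2d\log(4d)+d\log(4dw)\\
        &\leq(2c+3)\,d\log(4d^2w).
  \end{align*}
  Finally, $\log(4d^2w)\leq(2+\log w)\log(4d)$ because $\log(4d)\geq1$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{DKS}
C.~D'Andrea, T.~Krick, and A.~Szanto.
Subresultants, Sylvester sums and the rational interpolation problem.
\emph{J. Symbolic Comput.}, 68, 2015. arXiv:1211.6895.

\bibitem{HS}
M.~Hindry and J.~H. Silverman.
\emph{Diophantine Geometry: An Introduction}.
Springer, 2000.

\bibitem{Kie2}
J.~Kieffer.
Degree and height estimates for modular equations on PEL Shimura
varieties.
\emph{J. London Math. Soc.}, 105, 2022. arXiv:2001.04138.

\bibitem{Kie}
J.~Kieffer.
Upper bounds on the heights of polynomials and rational fractions from
their values.
\emph{Acta Arith.}, 203:49--68, 2022. arXiv:2105.07670.

\bibitem{KSV}
T.~Krick, A.~Szanto, and M.~Valdettaro.
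Symmetric interpolation, Exchange Lemma and Sylvester sums.
\emph{Comm. Algebra}, 45, 2017. arXiv:1503.00607.

\bibitem{Lang}
S.~Lang.
\emph{Algebra}.
Springer, revised third edition, 2002.

\bibitem{Ros}
G.~Rosenhain.
Neue Darstellung der Resultante der Elimination von $z$ aus zwei
algebraischen Gleichungen\,\ldots
\emph{J. Reine Angew. Math.}, 30, 1846.

\bibitem{Roy}
D.~Roy.
Small value estimates for the additive group.
\emph{Int. J. Number Theory}, 6, 2010. arXiv:0708.2307.

\end{thebibliography}

\end{document}
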